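\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,mathtools,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Domain walls on a magnetic line in the critical Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Place a magnetic field on a coordinate axis of the critical Ising model on $\Z^d$. Let $F(n)$ be the factor by which the partition function drops when the field is reversed on $n$ consecutive sites. We prove that $F(n)$ tends to zero if $d=3,4$ and does not if $d\ge5$. In dimension three we obtain $F(n)\le C\sqrt{\log n/n}$, however weak the field. This confirms that the line is a relevant perturbation, and bounds the scaling dimension of its domain wall from below by $1/4$. The proof uses a correlation inequality with an optimal constant, valid for all ferromagnets that are invariant along the line. We do not obtain a polynomial lower bound on $F$.
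\end{abstract}

\maketitle

\section{Introduction}

The \emph{magnetic line}, or \emph{pinning field defect}, is obtained by applying a field to a ferromagnet along a single line of sites. If the line is read as imaginary time, it describes an impurity which favors one sign of the order parameter in a quantum magnet. Such fields were first used as a numerical probe of long-range order \cite{AH13}. At the critical point they have become a basic example of a conformal defect. Accounts of the field theory and of the numerics can be found in \cite{A14,CKM22,LLM25,PAW17}.

\medskip

The first question about this defect is whether a weak field has a large effect at long distances. One way to measure this is to reverse the field on a segment of length $n$, which creates two \emph{domain walls} on the line. The partition function is then multiplied by a factor $F(n)\le 1$. If the field is irrelevant, each wall has a finite cost and $F(n)$ stays away from zero. If it is relevant, $F(n)$ should decay like a power of $n$. In the quantum language, the ground states for two opposite fields then become orthogonal, which is an instance of Anderson's orthogonality catastrophe \cite{A67}.

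\medskip

In two dimensions, duality turns domain walls into spins \cite{KC71}. The relevant half-plane exponent is known \cite{DHN11}, and it governs the appearance of order when critical half-planes are glued along a line \cite{DGT23}. For $d\ge3$ the dual model is not a spin model with pair interactions, and the expected picture comes from physics:
\begin{itemize}
\item for $d=3$, the function $F(n)$ decays like $n^{-2\Delta_{+-}}$ for some $\Delta_{+-}>0$;
\item for $d=4$ the field is marginal;
\item for $d\ge5$ the cost of a wall is finite.
\end{itemize}
We prove polynomial decay for $d=3$, and show that four is the largest dimension in which the cost is infinite.

\medskip

Our estimate comes from a general trade-off: strong spin correlations along a line force its domain walls to be expensive. Under the usual scaling assumptions it reads $\Delta_\sigma+\Delta_{+-}\ge1$, where $\Delta_\sigma$ is the scaling dimension of the spin. We also prove a version for two lines, which resembles the reciprocity between the resistances of a planar network and of its dual. Neither planarity nor reflection positivity is needed for these inequalities.

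\medskip

The proof has two parts. In the first (Sections~\ref{sec:orga} and~\ref{sec:props}) we move slightly above the critical temperature, where the two walls decouple and the lower bounds of Duminil-Copin and Panis \cite{DP25} apply. In the second (Section~\ref{sec:one}) we derive a closed differential inequality for the weight of one wall as a function of the field. To do so we insert an auxiliary wall in both copies of a duplicated system and slide it along the line. Combining duplicate variables with a telescoping sum is an idea of Lebowitz and Pfister \cite{LP81}, who used it for the surface tension.

\section{Model and results}

\subsection{The magnetic line and its domain walls}

Let $\av{\cdot}_\beta$ be the infinite-volume state, with free boundary conditions, of the nearest-neighbor Ising model on $\Z^d$, $d\ge3$. Let $\beta_c$ be the critical inverse temperature. We write $\phi_n=\sigma_{ne_1}$ for the spins on the first axis and set
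\[
g_\beta(n)=\av{\phi_0\phi_n}_\beta,\qquad M=M_\beta=\sum_{n\ge1}n\,g_\beta(n).
\]
Fix a field strength $b\in(0,\infty]$ and put $s=\tanh b$. For a sign sequence $\eta\in\{\pm1\}^\Z$, define
\begin{equation}\label{defw}
Z_N(\eta)=\Big\langle\prod_{|n|\le N}(1+s\eta_n\phi_n)\Big\rangle_\beta,
\qquad
w(\eta)=\lim_{N\to\infty}\frac{Z_N(\eta)}{Z_N(+)} .
\end{equation}
Up to a factor independent of $\eta$, $Z_N(\eta)$ is the partition function with field $b\eta_n$ at $ne_1$ for $|n|\le N$. The ratio in \eqref{defw} is non-increasing in $N$ (Section~\ref{sec:mono}), so the limit exists. Let $\theta^k$ be the sequence equal to $-1$ for $n\le k$ and to $+1$ for $n>k$. The weights of one wall and of two walls are
\begin{equation}\label{defOF}
\cO=w(\theta^0),\qquad F(n)=w(\theta^0\theta^n).
\end{equation}

We use two results from the literature. For a finite set $S\ni0$, let
\[
\varphi_\beta(S)=\beta\sum_{x\in S,\ y\notin S,\ y\sim x}\av{\sigma_0\sigma_x}_{S,\beta},
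\]
where the correlation is taken in $S$ with free boundary conditions. The \emph{sharp length} $L(\beta)$ is the least $k\ge1$ such that $\varphi_\beta(S)<1/2$ for some $S\ni0$ of $\ell^\infty$-diameter at most $2k$. Set $\chi_n(\beta)=\sum_{|x|_\infty\le n}\av{\sigma_0\sigma_x}_\beta$.

\begin{thmx}[{\cite[Section 1.1 and Theorem 1.3]{DP25}}]\label{thm:DP}
Let $d\ge3$. Then $L(\beta_c)=\infty$, and there are constants $c_0,C_0,N_0>0$ such that for all $\beta\le\beta_c$:
\begin{itemize}
\item[(a)] for $n\ge1$, we have $g_\beta(n)\le C_0\,(n\wedge L(\beta))^{2-d}\,e^{-c_0n/L(\beta)}$;
\item[(b)] for $N_0\le n\le L(\beta)$, we have
\[
g_\beta(n)\ge\frac{c_0}{\chi_{4n}(\beta)+n^{d-2}\sum_{j=0}^{4n}(j+2)g_\beta(j)} .
\]
\end{itemize}
\end{thmx}

Item (a) combines the infrared bound \cite{FSS76} with the Simon--Lieb inequality \cite{L80,S80}.

\begin{thmx}[{\cite[Corollary 1.3]{DSS23}}]\label{thm:DSS}
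Consider an Ising model on a finite graph with ferromagnetic pair interactions and an arbitrary real external field $h$. For all sites $x,y$,
\[
0\le\av{\sigma_x\sigma_y}_h-\av{\sigma_x}_h\av{\sigma_y}_h\le\av{\sigma_x\sigma_y}_{h=0}.
\]
\end{thmx}

The lower bound is the FKG inequality. The upper bound is due to Ding, Song and Sun.

\subsection{The prediction}

If $g_{\beta_c}(n)\approx n^{-2\Delta_\sigma}$, a field on a line has scaling dimension $1-\Delta_\sigma$. For $d=3$ one has $\Delta_\sigma\approx0.518$ \cite{KPSV16}. Every $b>0$ is therefore expected to lead to the same nontrivial defect \cite{A14,CKM22}, with
\[
F(n)=n^{-2\Delta_{+-}+o(1)} .
\]
Fuzzy sphere and bootstrap computations place $\Delta_{+-}$ near $0.83$ \cite{LLM25,ZGHZ24}. We know of no earlier proof of polynomial decay for the lattice model.

\subsection{Main result}

\begin{theorem}\label{main}
Let $\beta=\beta_c$. There is an absolute constant $C$ such that the following hold for all $b\in(0,\infty]$ and $n\ge2$.
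\begin{itemize}
\item[(a)] If $d=3$, then $F(n)\le Cs^{-2}\sqrt{\log n/n}$.
\item[(b)] If $d=4$, then $F(n)\le Cs^{-2}/\sqrt{\log n}$.
\item[(c)] If $d\ge5$ and $b<\infty$, then $F(n)\ge e^{-4b^2M}>0$.
\end{itemize}
\end{theorem}

Thus $\Delta_{+-}\ge1/4$ in dimension three, if the exponent exists. This proves only the upper half of the predicted power law: we do not show that $F$ decays at most polynomially. The value $1/4$ is limited by Theorem~\ref{thm:DP}(b). If $M_\beta$ grows like the correlation length to the power $2-2\Delta_\sigma$, as expected, the same proof gives $\Delta_{+-}\ge1-\Delta_\sigma$.

\subsection{Two inequalities for general ferromagnets}\label{sec:general}

Let $V$ be a finite set. A \emph{monomial} is a product $\sigma_X=\prod_{x\in X}\sigma_x$, with $X\subset V\times\Z$ finite. Consider the Hamiltonian $-\sum_XJ_X\sigma_X$, where the couplings $J_X\ge0$ have finite range and are invariant under translations of $\Z$. Let $\av\cdot$ be its Gibbs state, which is unique.

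We assume that, for some $U\subset V$, reversing all the spins of $U\times\Z$ preserves each term of the Hamiltonian. A monomial is \emph{odd} if it changes sign under this reversal. A \emph{line} is the sequence $(\phi_n)_{n\in\Z}$ of translates of an odd monomial. The basic example has pair interactions, $U=V$, and $\phi_n=\sigma_{(v,n)}$.

We define $\cO$ and $F$ by \eqref{defw}--\eqref{defOF}, and put $M=\sum_{n\ge1}n\av{\phi_0\phi_n}$. The expectation of a monomial $Y$ in the presence of the field is
\[
m_Y=\lim_{N\to\infty}\frac{1}{Z_N(+)}\Big\langle Y\prod_{|n|\le N}(1+s\phi_n)\Big\rangle .
\]

\begin{theorem}\label{one}
For every line, every $s\in(0,1]$ and every odd monomial $Y$,
\[
\text{\rm(a)}\quad \cO\le\frac1{\sqrt{1+4s^2M}},
\qquad\qquad
\text{\rm(b)}\quad m_Y\ge s\,\cO\sum_{n\in\Z}\av{Y\phi_n}.
\]
\end{theorem}

Now take a second line $(\psi_n)$, with parameter $t\in(0,1]$. Define $w(\eta,\zeta)$ as in \eqref{defw}, using the factors $(1+s\eta_n\phi_n)(1+t\zeta_n\psi_n)$. Set
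\[
G=\sum_{k\in\Z}\av{\phi_0\psi_k},\qquad
W(s,t)=\sum_{k\in\Z}w(\theta^0,\theta^k).
\]
Here $G$ is the total spin correlation between the two lines in zero field, and $W$ is the total weight of a wall which crosses both.

\begin{theorem}\label{two}
If $G>0$, then $st\,G\,W(s,t)\le1$ for all $s,t\in(0,1]$.
\end{theorem}

All three inequalities are attained. For the nearest-neighbor chain with coupling $K$, $s=1$ and $Y=\phi_0$, we have
\[
\cO=e^{-2K},\qquad 1+4M=e^{4K},\qquad \sum_n\av{\phi_0\phi_n}=e^{2K},\qquad m_Y=1.
\]
For two columns joined only by rungs of coupling $K$, we have $G=\tanh K$ and $W(1,1)=\sum_ke^{-2K|k|}=\coth K$.

\begin{remark}
Theorem~\ref{one}(b) contains a converse to the Simon--Lieb inequality. Take two independent pair ferromagnets, containing the columns $x$ and $y$ respectively, and let $\phi_n=\sigma_{(x,n)}\sigma_{(y,n)}$. The field is then a coupling $b$ between the two systems. For $u$ in the first system and $v$ in the second, the correlation of $\sigma_u$ and $\sigma_v$ after gluing is at least
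\[
\cO\,\tanh b\,\sum_n\av{\sigma_u\sigma_{(x,n)}}\av{\sigma_{(y,n)}\sigma_v}.
\]
\end{remark}

\subsection{Organization of the paper}

Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:orga} reduces Theorem~\ref{main} to Theorem~\ref{one}(a) and two propositions, which are proved in Section~\ref{sec:props}. Theorems~\ref{one} and~\ref{two} are proved in Sections~\ref{sec:one} and~\ref{sec:two}. The appendix contains the transfer matrix computations.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Until Section~\ref{sec:TM}, $\av\cdot$ is any ferromagnetic state, either in finite volume or a limit of free finite-volume states. Fix a finite family of monomials $(\eps_i)_{i\in I}$ and numbers $s_i\in[0,1)$. For $\eta\in\{\pm1\}^I$ and a monomial $Y$, set
\[
Z(\eta;Y)=\Big\langle Y\prod_{i\in I}(1+s_i\eta_i\eps_i)\Big\rangle,\qquad Z(\eta)=Z(\eta;1),
\]
\[
w_I(\eta)=\frac{Z(\eta)}{Z(+)},\qquad m_I(\eta)=\frac{Z(\eta;Y)}{Z(\eta)} .
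\]
Sign sequences are multiplied coordinatewise.

\subsection{Duplicate variables}

The next lemma is a form of the inequalities of Ginibre \cite{G70} and Lebowitz \cite{L77}. We give its short proof.

\begin{lemma}\label{ginibre}
Let $Y,Y'$ be monomials, $\tau\in\{\pm1\}^I$ and $\varsigma\in\{\pm1\}$. Define
\begin{align*}
A(\rho)&=Z(\rho;Y)Z(\rho\tau)-\varsigma\,Z(\rho)Z(\rho\tau;Y),\\
B(\rho)&=Z(\rho;YY')Z(\rho)-Z(\rho;Y)Z(\rho;Y').
\end{align*}
Then $|A(\rho)|\le A(+)$ and $|B(\rho)|\le B(+)$ for every $\rho\in\{\pm1\}^I$.
\end{lemma}

\begin{proof}
Each $Z$ is a finite linear combination of correlation functions, so we may work in finite volume. Write the two copies of the configuration as $\sigma$ and $\sigma\xi$. Up to a positive factor independent of $\rho$,
\[
A(\rho)=\sum_\xi\big(1-\varsigma Y(\xi)\big)\sum_\sigma Y(\sigma)\,
e^{\sum_XJ_X(1+\xi_X)\sigma_X}\prod_{i\in I}p_i,
\]
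where
\[
p_i=\begin{cases}1+s_i^2+2s_i\rho_i\eps_i(\sigma)&\text{if }\tau_i\eps_i(\xi)=1,\\
1-s_i^2&\text{otherwise.}\end{cases}
\]
Expand the exponential and the product. The sum of any monomial over $\sigma$ is non-negative. Hence $A$ is a polynomial in $(\rho_i)$ with non-negative coefficients, which gives $|A(\rho)|\le A(+)$.

For $B$, take $\tau=+$ and replace $(1-\varsigma Y(\xi))Y(\sigma)$ by $\frac12(1-Y(\xi))(1-Y'(\xi))Y(\sigma)Y'(\sigma)$.
\end{proof}

\subsection{Lower bounds on derivatives}\label{sec:mono}

The point of the next lemma is that $\rho$ may be chosen freely for each $i$.

\begin{lemma}\label{deriv}
Let $\tau\in\{\pm1\}^I$, and let $\rho,\rho'\in\{\pm1\}^I$ differ exactly at $i$. Then
\begin{align}
-s_i\partial_{s_i}w_I(\tau)&\ge\tfrac12\big|w_I(\rho)w_I(\rho'\tau)-w_I(\rho')w_I(\rho\tau)\big|,\label{dw}\\
s_i\partial_{s_i}m_I(+)&\ge\tfrac12w_I(\rho)w_I(\rho')\big|m_I(\rho)-m_I(\rho')\big|.\label{dm}
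\end{align}
\end{lemma}

\begin{proof}
We may assume $\rho_i=1$. A hat indicates that $s_i$ has been set to $0$, so that
\[
Z(\eta;Y)=\hat Z(\eta;Y)+s_i\eta_i\hat Z(\eta;Y\eps_i).
\]
Form $\hat A$ with the monomial $\eps_i$ and with $\varsigma=\tau_i$. Expanding gives
\[
-\partial_{s_i}w_I(\tau)=\frac{\hat A(+)}{Z(+)^2},\qquad
Z(\rho)Z(\rho'\tau)-Z(\rho')Z(\rho\tau)=2s_i\hat A(\rho).
\]
Form $\hat B$ with $Y'=\eps_i$. In the same way,
\[
\partial_{s_i}m_I(+)=\frac{\hat B(+)}{Z(+)^2},\qquad
Z(\rho;Y)Z(\rho')-Z(\rho';Y)Z(\rho)=2s_i\hat B(\rho).
\]
Both claims now follow from Lemma~\ref{ginibre}.
\end{proof}

In particular, $w_I(\tau)$ is non-increasing and $m_I(+)$ is non-decreasing in each $s_i$. By continuity this holds on $[0,1]$. In finite volume we also have
\[
\partial_{J_X}w_I(\tau)=-A(+)/Z(+)^2\le0,
\]
with $Y=\sigma_X$ and $\varsigma=1$. We record three consequences.
\begin{itemize}
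\item[(M1)] The limit in \eqref{defw} exists and is the infimum over all finite sets of field sites. It is therefore invariant under translation of the sign pattern.
\item[(M2)] The weights $w$ are non-increasing in $s$ and $t$, and $m_Y$ is non-decreasing in $s$.
\item[(M3)] The weights $w$ are non-increasing in the couplings, hence in $\beta$ and in the volume.
\end{itemize}

\subsection{Weak fields and distant walls}\label{sec:TM}

We return to the setting of Section~\ref{sec:general}, where $V$ is finite. For one line, let $m(\theta^n)$ be the limit of $m_I(\theta^n)$ as $I=[-N,N]$ increases to $\Z$. The following facts are proved in Appendix~\ref{app}.

\begin{lemma}\label{TM}
The functions $\cO$, $m_Y$ and $w(\theta^0,\theta^k)$ are real analytic for $|s|,|t|<1$. Their derivatives are the limits of the derivatives at finite $N$. Moreover:
\begin{itemize}
\item[(i)] $\cO>0$, and as $s\to0$,
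\[
\cO=1-2Ms^2+O(s^3),\qquad m_Y=s\sum_n\av{Y\phi_n}+O(s^2).
\]
\item[(ii)] For $s\in(0,1)$, as $n\to\pm\infty$ we have $F(n)\to\cO^2$ and $m(\theta^n)\to\mp m_Y$.
\item[(iii)] If $G>0$, then $\delta^2W(\delta,\delta)\to1/G$ as $\delta\downarrow0$. Also, for $s=t=\delta$ small enough, $w(\theta^0\theta^n,+)\to0$ as $|n|\to\infty$.
\end{itemize}
\end{lemma}

\section{Organization of the proof of Theorem~\ref{main}}\label{sec:orga}

Theorem~\ref{one}(a) concerns a single wall, while $F(n)$ involves two. The first step bounds their interaction.

\begin{proposition}\label{interaction}
For the model on $\Z^d$, suppose that $b<\infty$ and $M_\beta<\infty$. Then for every $n\ge0$,
\[
\cO^2\le F(n)\le\cO^2\exp\Big(4b^2\sum_{j>n}j\,g_\beta(j)\Big).
\]
\end{proposition}

The second step provides temperatures at which this interaction has short range while $M_\beta$ is still large.

\begin{proposition}\label{temperature}
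Let $d\in\{3,4\}$. There is $c>0$ such that, for every large integer $k$, one can find $\beta_k\le\beta_c$ with
\begin{equation}\label{decay}
g_{\beta_k}(j)\le C_0e^{-c_0j/k}\qquad\text{for all }j\ge1,
\end{equation}
and
\begin{equation}\label{large}
1+M_{\beta_k}\ge\begin{cases}c\sqrt k&\text{if }d=3,\\ c\sqrt{\log k}&\text{if }d=4.\end{cases}
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main} assuming Theorem~\ref{one} and the two propositions]
Let $d\ge5$. By Theorem~\ref{thm:DP}(a), $M_{\beta_c}\le C_0\sum_jj^{3-d}<\infty$. Since $F(0)=1$, Proposition~\ref{interaction} with $n=0$ gives $\cO^2\ge e^{-4b^2M}$. Its lower bound then gives (c).

Let $d\in\{3,4\}$. By (M2) we may assume $b\le1$. Since $F\le1$, we may also assume that $n$ is large. Apply Theorem~\ref{one}(a) in a cylinder of finite cross-section around the axis, and let the cross-section grow. By (M3) and monotone convergence,
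\begin{equation}\label{infinite}
\cO_\beta^2\le\frac1{1+4s^2M_\beta}\le\frac{1}{s^2(1+M_\beta)}
\end{equation}
holds on $\Z^d$ for every $\beta$.

Take $k=\lfloor c_0n/(4\log n)\rfloor$. Since $j\mapsto(\log j)/j$ decreases for $j\ge3$, \eqref{decay} gives $g_{\beta_k}(j)\le C_0j^{-4}$ for $j>n$. The exponential in Proposition~\ref{interaction} is thus bounded at $\beta_k$ by an absolute constant $C_1$. By (M3) and \eqref{infinite},
\[
F_{\beta_c}(n)\le F_{\beta_k}(n)\le C_1\cO_{\beta_k}^2\le\frac{C_1}{s^2(1+M_{\beta_k})}.
\]
Inserting \eqref{large} proves (a) and (b).
\end{proof}

\section{Proof of Propositions~\ref{interaction} and~\ref{temperature}}\label{sec:props}

\begin{proof}[Proof of Proposition~\ref{interaction}]
For $N>n$, define
\[
\Phi(h,h')=\log\Big\langle\exp\Big(h\sum_{-N\le j\le0}\phi_j+b\sum_{0<j\le n}\phi_j+h'\sum_{n<j\le N}\phi_j\Big)\Big\rangle_\beta .
\]
Its mixed derivative is a sum of covariances. Theorem~\ref{thm:DSS} passes to the infinite-volume limit and gives
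\[
0\le\partial_h\partial_{h'}\Phi\le\sum_{i\le0,\ j>n}g_\beta(j-i)\le\sum_{j>n}j\,g_\beta(j).
\]
By spin-flip symmetry, $Z_N(-\eta)=Z_N(\eta)$. The integral of the mixed derivative over $[-b,b]^2$ is therefore
\[
\Phi(b,b)+\Phi(-b,-b)-\Phi(-b,b)-\Phi(b,-b)
=\log\frac{Z_N(+)\,Z_N(\theta^0\theta^n)}{Z_N(\theta^0)\,Z_N(\theta^n)} .
\]
Exponentiate and let $N\to\infty$. By (M1), $w(\theta^n)=\cO$, and both bounds follow.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{temperature}]
Each $\varphi_\beta(S)$ is continuous and increasing in $\beta$, and tends to $0$ with $\beta$. Hence $\{\beta>0:L(\beta)\le k\}$ is an open interval $(0,\beta_k)$. Since $L(\beta_c)=\infty$, we have $\beta_k\le\beta_c$. Also $L(\beta_k)>k$.

For $\beta<\beta_k$, Theorem~\ref{thm:DP}(a) bounds $g_\beta(j)$ by $C_0e^{-c_0j/k}$. By Griffiths' inequality the same bound holds in every finite volume. Letting $\beta\uparrow\beta_k$ in finite volume, and then letting the volume grow, gives \eqref{decay}.

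We now work at $\beta_k$ and drop it from the notation. The Messager--Miracle-Sol\'e inequality \cite{MMS77} states that $\av{\sigma_0\sigma_x}\le g(|x|_\infty)$. Therefore
\[
\chi_{4n}\le1+C\sum_{j=1}^{4n}j^{d-1}g(j)\le C'n^{d-2}(1+M).
\]
We also have $\sum_{j=0}^{4n}(j+2)g(j)\le2+3M$. So Theorem~\ref{thm:DP}(b) gives
\[
g(n)\ge\frac{c'\,n^{2-d}}{1+M}\qquad\text{for }N_0\le n\le k.
\]
Multiplying by $n$ and summing, we obtain
\[
M(1+M)\ge c'\sum_{N_0\le n\le k}n^{3-d},
\]
which implies \eqref{large}.
\end{proof}

\section{Proof of Theorem~\ref{one}}\label{sec:one}

The theorem follows from two differential inequalities.

\begin{proposition}\label{ode}
For $s\in(0,1)$,
\[
-s\,\frac{d\cO}{ds}\ge\cO(1-\cO^2),\qquad
s\,\frac{dm_Y}{ds}\ge\cO^2m_Y .
\]
\end{proposition}

\begin{proof}
Take $I=[-N,N]$, $\eps_n=\phi_n$ and $s_n=s$, so that $s\,d/ds=\sum_ns_n\partial_{s_n}$. At site $n$ we apply Lemma~\ref{deriv} with
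\[
\tau=\theta^0,\qquad\rho=\theta^{n-1},\qquad\rho'=\theta^n .
\]
We sum over $n$ and let $N\to\infty$, using Lemma~\ref{TM} on the left and Fatou's lemma on the right. By (M1), $w(\rho)=w(\rho')=\cO$. Thus \eqref{dw} and \eqref{dm} become
\begin{align*}
-s\,\frac{d\cO}{ds}&\ge\frac{\cO}2\sum_{n\in\Z}|F(n)-F(n-1)|,\\
s\,\frac{dm_Y}{ds}&\ge\frac{\cO^2}2\sum_{n\in\Z}|m(\theta^{n-1})-m(\theta^n)| .
\end{align*}
We have $F(0)=1$, and $F(n)\to\cO^2$ at both ends by Lemma~\ref{TM}(ii). So the first sum is at least $2(1-\cO^2)$. By the same lemma, $m(\theta^n)$ runs from $m_Y$ to $-m_Y$. So the second sum is at least $2m_Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{one}]
Let $s<1$ and put $y=\cO^{-2}-1$. By Proposition~\ref{ode},
\[
s\,y'=-\frac{2s\,\cO'}{\cO^3}\ge\frac{2(1-\cO^2)}{\cO^2}=2y .
\]
Hence $y/s^2$ is non-decreasing. By Lemma~\ref{TM}(i) it tends to $4M$ as $s\downarrow0$. This proves (a).

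Put $f=m_Y/\cO$, which is non-negative by Griffiths' inequality. Combining the two differential inequalities gives
\[
s\,f'\ge\cO^2f+(1-\cO^2)f=f .
\]
Hence $f/s$ is non-decreasing. It tends to $\sum_n\av{Y\phi_n}$ as $s\downarrow0$. This proves (b).

Finally, (M2) gives $\cO(1)\le\cO(s)$ and $m_Y(1)\ge m_Y(s)$. The case $s=1$ follows by letting $s\uparrow1$.
\end{proof}

\section{Proof of Theorem~\ref{two}}\label{sec:two}

With two lines, the weight of the auxiliary wall changes as it slides along one of them. Summing over its position on the other line restores translation invariance.

Write $w_k=w(\theta^0,\theta^k)$ and $H(n)=w(\theta^0\theta^n,+)$, and let $s,t\in(0,1)$. By Lemma~\ref{TM}(iii) and (M2), $W(s,t)$ is finite and $H(n)\to0$ as $|n|\to\infty$. Also $H(0)=1$.

Fix $k$. At site $n$ of the first line, apply \eqref{dw} with
\[
\tau=(\theta^0,\theta^k),\qquad\rho=(\theta^{n-1},\theta^k),\qquad\rho'=(\theta^n,\theta^k).
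\]
Passing to the limit as in Proposition~\ref{ode}, and using (M1), we get
\begin{equation}\label{twoline}
-s\,\partial_sw_k\ge\frac12\sum_{n\in\Z}\big|w_{k-n+1}H(n)-w_{k-n}H(n-1)\big| .
\end{equation}
By the triangle inequality, the sum over $k$ of the right-hand side is at least
\[
\frac{W(s,t)}2\sum_{n\in\Z}|H(n)-H(n-1)|\ge W(s,t).
\]
Let $0<s_0<s_1<1$. Integrate \eqref{twoline} against $ds/s$ over $[s_0,s_1]$ and sum over $k$. This gives
\[
W(s_0,t)-W(s_1,t)\ge\int_{s_0}^{s_1}W(s,t)\,\frac{ds}s\ge W(s_1,t)\log\frac{s_1}{s_0}.
\]
Apply this to a subdivision of $[s_0,s_1]$ into $p$ intervals of equal logarithmic length. We obtain
\[
W(s_0,t)\ge\Big(1+\frac1p\log\frac{s_1}{s_0}\Big)^pW(s_1,t).
\]
Letting $p\to\infty$ shows that $sW(s,t)$ is non-increasing in $s$.

Exchanging the two lines shows that $tW(s,t)$ is non-increasing in $t$. By Lemma~\ref{TM}(iii),
\[
st\,W(s,t)\le\lim_{\delta\downarrow0}\delta^2W(\delta,\delta)=\frac1G .
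\]
The cases $s=1$ and $t=1$ follow from (M2). \qed

\appendix

\section{Proof of Lemma~\ref{TM}}\label{app}

Choose $R\ge1$ such that each interaction fits in $R+1$ consecutive layers, and such that $\phi_0$ and $\psi_0$ fit in one such slab. We define a matrix $T(s,t)$ indexed by the configurations of $R$ layers. Its entry vanishes unless the two configurations are the lower and upper parts of one configuration of that slab. In that case it equals
\[
(1+s\phi_0)(1+t\psi_0)\exp\Big(\sum_XJ_X\sigma_X\Big),
\]
where the sum runs over the sets $X$ whose lowest layer is that of the slab. For one line we set $t=0$ and omit it.

For $|s|,|t|<1$, the matrix $T^R$ has positive entries. Let $\lambda(s,t)$ be the Perron--Frobenius eigenvalue and $\Pi(s,t)$ the associated rank-one projection. Both are analytic. In a complex neighborhood of each real point $(s,t)$ we have, uniformly,
\begin{equation}\label{PF}
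T^k=\lambda^k\big(\Pi+O(\kappa^k)\big)\qquad\text{for some }\kappa<1.
\end{equation}
Write $\Pi(0,0)=r_0\ell_0$, with a positive column vector $r_0$ and a positive row vector $\ell_0$. Then
\[
Z_N(\eta,\zeta)=\lambda(0,0)^{-(2N+1)}\;\ell_0\prod_{n=-N}^NT(s\eta_n,t\zeta_n)\;r_0 .
\]
Let $P$ be the permutation matrix which reverses the spins over $U$. Then $PT(s,t)P=T(-s,-t)$. It follows that $\lambda(-s,-t)=\lambda(s,t)$, $\ell_0P=\ell_0$ and $Pr_0=r_0$.

An insertion of $Y$ changes only a bounded number of factors in the product. By \eqref{PF}, all the ratios in Lemma~\ref{TM} therefore converge uniformly on complex neighborhoods. This gives analyticity and convergence of derivatives.

\medskip\noindent\emph{Proof of (i).}
Write $\Pi(s)=r\ell$ with $r,\ell$ positive and $\ell r=1$. Then $\Pi(-s)=Pr\,\ell P$, and
\[
\cO=\frac{\ell_0\Pi(-s)\Pi(s)r_0}{\ell_0\Pi(s)r_0}=\ell Pr>0 .
\]
Odd monomials have zero expectation in zero field. Hence, at finite $N$,
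\[
\frac{Z_N(\theta^0)}{Z_N(+)}=1-2s^2\sum_{-N\le i\le0<j\le N}\av{\phi_i\phi_j}+O(s^3),
\]
and the finite-$N$ version of $m_Y$ equals $s\sum_{|n|\le N}\av{Y\phi_n}+O(s^2)$. The Taylor coefficients converge as $N\to\infty$, which proves (i).

\medskip\noindent\emph{Proof of (ii).}
By \eqref{PF},
\[
F(n)=\lambda(s)^{-|n|}\,\ell\,T(-s)^{|n|}\,r\longrightarrow(\ell Pr)^2=\cO^2 .
\]
As $n\to\pm\infty$, the factors carrying $Y$ in $m(\theta^n)$ are surrounded on both sides by growing powers of $T(\mp s)$. So $m(\theta^n)$ tends to the expectation of $Y$ in the constant field $\mp s$. Since $Y$ is odd, this is $\mp m_Y$.

\medskip\noindent\emph{Proof of (iii).}
By \eqref{PF}, $(2N+1)^{-1}\log Z_N(+,+)$ converges to $\log(\lambda(s,t)/\lambda(0,0))$ uniformly on a complex neighborhood of the origin. Therefore
\[
\partial_s\partial_t\log\lambda(0,0)=\lim_{N\to\infty}\frac1{2N+1}\sum_{|i|,|j|\le N}\av{\phi_i\psi_j}=G .
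\]
Since $\lambda$ is even,
\[
q:=\frac{\lambda(\delta,-\delta)}{\lambda(\delta,\delta)}=1-2G\delta^2+O(\delta^4).
\]
For $s=t=\delta$ and $k\ge0$, we have uniformly in $k$
\[
w(\theta^0,\theta^k)
=\frac{\ell_0\Pi(-\delta,-\delta)\,T(\delta,-\delta)^k\,\Pi(\delta,\delta)r_0}
{\lambda(\delta,\delta)^k\;\ell_0\Pi(\delta,\delta)r_0}
=q^k\big(1+O(\delta)+O(\kappa^k)\big).
\]
For $k<0$ the same estimate holds with $|k|$ and $T(-\delta,\delta)$. Summing over $k$ gives
\[
W(\delta,\delta)=\frac{2+O(\delta)}{1-q}+O(1)=\frac{1+o(1)}{G\delta^2}.
\]
The same computation gives $w(\theta^0\theta^n,+)=O(q^{|n|})$, and $q<1$ for small $\delta$. \qed

\begin{thebibliography}{99}

\bibitem{A14} A. Allais, \emph{Magnetic defect line in a critical Ising bath}, arXiv:1412.3449.

\bibitem{A67} P. W. Anderson, \emph{Infrared catastrophe in Fermi gases with local scattering potentials}, Phys. Rev. Lett. 18 (1967).

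\bibitem{AH13} F. F. Assaad and I. F. Herbut, \emph{Pinning the order: the nature of quantum criticality in the Hubbard model on honeycomb lattice}, Phys. Rev. X 3 (2013).

\bibitem{CKM22} G. Cuomo, Z. Komargodski and M. Mezei, \emph{Localized magnetic field in the $O(N)$ model}, J. High Energy Phys. (2022).

\bibitem{DSS23} J. Ding, J. Song and R. Sun, \emph{A new correlation inequality for Ising models with external fields}, Probab. Theory Related Fields 186 (2023), arXiv:2107.09243.

\bibitem{DGT23} H. Duminil-Copin, C. Garban and V. Tassion, \emph{Long-range order for critical Book-Ising and Book-percolation}, Comm. Math. Phys. 404 (2023), arXiv:2011.04644.

\bibitem{DHN11} H. Duminil-Copin, C. Hongler and P. Nolin, \emph{Connection probabilities and RSW-type bounds for the two-dimensional FK Ising model}, Comm. Pure Appl. Math. 64 (2011).

\bibitem{DP25} H. Duminil-Copin and R. Panis, \emph{New lower bounds for the (near) critical Ising and $\varphi^4$ models' two-point functions}, Comm. Math. Phys. 406 (2025), arXiv:2404.05700.

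\bibitem{FSS76} J. Fr\"ohlich, B. Simon and T. Spencer, \emph{Infrared bounds, phase transitions and continuous symmetry breaking}, Comm. Math. Phys. 50 (1976).

\bibitem{G70} J. Ginibre, \emph{General formulation of Griffiths' inequalities}, Comm. Math. Phys. 16 (1970).

\bibitem{KC71} L. P. Kadanoff and H. Ceva, \emph{Determination of an operator algebra for the two-dimensional Ising model}, Phys. Rev. B 3 (1971).

\bibitem{KPSV16} F. Kos, D. Poland, D. Simmons-Duffin and A. Vichi, \emph{Precision islands in the Ising and $O(N)$ models}, J. High Energy Phys. (2016).

\bibitem{LLM25} R. A. Lanzetta, S. Liu and M. A. Metlitski, \emph{The beginning of the endpoint bootstrap for conformal line defects}, arXiv:2508.14964.

\bibitem{L77} J. L. Lebowitz, \emph{Coexistence of phases in Ising ferromagnets}, J. Stat. Phys. 16 (1977).

\bibitem{LP81} J. L. Lebowitz and C.-E. Pfister, \emph{Surface tension and phase coexistence}, Phys. Rev. Lett. 46 (1981).

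\bibitem{L80} E. H. Lieb, \emph{A refinement of Simon's correlation inequality}, Comm. Math. Phys. 77 (1980).

\bibitem{MMS77} A. Messager and S. Miracle-Sol\'e, \emph{Correlation functions and boundary conditions in the Ising ferromagnet}, J. Stat. Phys. 17 (1977).

\bibitem{PAW17} F. Parisen Toldin, F. F. Assaad and S. Wessel, \emph{Critical behavior in the presence of an order-parameter pinning field}, Phys. Rev. B 95 (2017).

\bibitem{S80} B. Simon, \emph{Correlation inequalities and the decay of correlations in ferromagnets}, Comm. Math. Phys. 77 (1980).

\bibitem{ZGHZ24} Z. Zhou, D. Gaiotto, Y.-C. He and Y. Zou, \emph{The $g$-function and defect changing operators from wavefunction overlap on a fuzzy sphere}, SciPost Phys. 17 (2024).

\end{thebibliography}

\end{document}
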